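\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}[1]{\mathsf Z(#1)}
\newcommand{\ind}{\mathsf i}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A short proof of Hirsch's theorem on common zeroes of
vector fields on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $C^k$ vector field, $k\ge 1$, on a surface without
boundary, and let $K$ be a compact, relatively open set of zeroes of
$X$. A vector field {\em tracks} $X$ when its local flow carries orbits
of $X$ to orbits of $X$.

\smallskip\noindent
{\bf Theorem.} If $K$ has nonzero index and $X$ is nowhere $k$-flat on
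$K$, some point of $K$ is a zero of every $C^1$ vector field tracking
$X$.

\smallskip\noindent
Hirsch obtained this for supersolvable Lie algebras of $C^k$ tracking
fields, and Hirsch and Turiel removed the algebraic hypothesis in the
$C^\infty$ case. We give an elementary proof in two short steps, using
Taylor's formula along a single segment and a reflection.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a smooth surface without boundary, equipped with a
Riemannian metric. It need not be compact or orientable. All vector
fields are continuous, $\V^k(M)$ is the space of those of class $C^k$,
and $\Z X$ is the set of zeroes of $X$.

An {\em $X$-block} is a set $K=\Z X\cap \ov U$, where $U$ is open,
$\ov U$ is compact and $K\subset U$. One calls $U$ {\em isolating} for
$(X,K)$. To define the {\em index} $\ind_K(X)$, take a vector field
$X'$ on $\ov U$ with finitely many zeroes and $\|X'-X\|<\eps$, and add
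up the winding numbers of $X'$ around its zeroes. For small $\eps>0$
every such $X'$ gives the same sum. Blocks of nonzero index are called
{\em essential}.

Now let $X$ be $C^1$, and let $Y$ be a $C^1$ vector field on an open
subset of $M$, with local flow $\{\Phi_t\}$. Following {\sc M. Hirsch}
\cite{H}, we say $Y$ {\em tracks} $X$ if each $\Phi_t$ takes the orbits
of $X$ in its domain onto the orbits of $X$ in its range. Then zeroes
go to zeroes and tangent lines go to tangent lines,\footnote{In a
flowbox for $X$ an orbit occupies countably many parallel segments. The
image of a short orbit arc is connected, so it lies in one of them and
is tangent to $X$.} so
\begin{equation}\label{eq:track}
 D\Phi_t(q)\,(\RR X_q)=\RR X_{\Phi_t(q)}
\end{equation}
wherever $\Phi_t(q)$ is defined. This is the only property of tracking
we use.

A {\em line field} $\Lambda$ assigns a line $\Lambda_q\subset T_qM$
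continuously to each point $q$ of its domain. It {\em controls} $X$ if
$X_q\in\Lambda_q$ at all these points.

\subsection{Statement of the main results}\label{sec:main}

Fix an integer $k\ge1$ and $X\in\V^k(M)$. We call $X$ {\em $k$-flat} at
$p$ if, in a chart, all its derivatives of orders $0,\dots,k$ vanish at
$p$.

\begin{theorem}\label{th:main}
Assume:
\begin{description}
\item[(a)] the $X$-block $K$ is essential,
\item[(b)] $X$ is nowhere $k$-flat on $K$.
\end{description}
Then there is a point $p\in K$ such that every $C^1$ vector field
defined near $p$ and tracking $X$ vanishes at $p$.

In particular, the members of any set $\mathfrak g\subset\V^1(M)$ of
vector fields tracking $X$ have a common zero in $K$.
\end{theorem}

When $\mathfrak g$ is a single $C^k$ field, or a supersolvable Lie
algebra of $C^k$ fields, this is the main result of {\sc Hirsch}
\cite[Theorems 1.1 and 1.3]{H}. It descends from theorems of
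{\sc E. Lima} \cite{L} and {\sc C. Bonatti} \cite{B} on commuting
fields. The formulation with arbitrary local fields is due to
{\sc Hirsch \& Turiel} \cite[Theorem 1.1]{HT}, who call $p$ a
{\em primary singularity}. They work with $C^\infty$ fields satisfying
$[Y,X]=fX$ for a continuous $f$. Theirs is the simplest earlier proof
we know.

The plan of the proof is Hirsch's, and is also followed in \cite{HT}:
if the conclusion fails, a line field controls $X$ near $K$, and this
forces the index to vanish. We simplify both halves.

\begin{itemize}
\item {\em The index.} Both papers split into cases according to the
orientability of a line bundle, and treat the nonorientable case on a
double cover. The orientable case is settled in \cite{H} by a
comparison theorem from \cite{H0}, and in \cite{HT} by a perturbation.
We replace all of this by one observation: reflection in the line field
fixes $X$ and changes the sign of the index. The idea is adapted from
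the classical argument that an orientation-reversing bundle
automorphism forces the Euler class to equal its negative
({\sc Milnor \& Stasheff} \cite[\S 9]{MS}).

\item {\em The line field.} Both papers extract it from a normal form
$y^jg(x,y)$ for $X$ in two variables. In \cite{H} this rests on
constancy of the order of $X$ along components of $K$; in \cite{HT}, on
iterated brackets and integration of the tracking equation. We keep
from \cite{HT} the choice of a transversal on which $X$ is not flat,
but we divide $X$ by a power of the parameter only on that segment, and
let the flow move the resulting lines. No normal form or constancy of
order is needed, and $Y$ need only be $C^1$.
\end{itemize}

The whole proof of Theorem \ref{th:main} is in Sections
\ref{sec:index} and \ref{sec:proof}. It does not depend on the next two
theorems, which are proved in Section \ref{sec:more}. The first
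recovers the additional conclusions of \cite[Theorem 1.2]{H}.

\begin{theorem}\label{th:structure}
Let $U$ be isolating for $(X,K)$, with $X$ nowhere $k$-flat on $K$.
Suppose $Y\in\V^k(M)$ tracks $X$ and has no zero in $K$. Then:
\begin{description}
\item[(i)] exactly one line field on $U$ controls $X$,
\item[(ii)] $K$ is a finite disjoint union of $C^k$-embedded circles,
\item[(iii)] $K$ and each of these circles have index $0$,
\item[(iv)] $X$ is a $C^k$ limit of vector fields that equal $X$
outside $U$ and vanish nowhere in $U$.
\end{description}
\end{theorem}

In \cite{H} tracking is also described by the condition that $[Y,X]$ be
a multiple of $X$ off $\Z X$, that is,
\begin{equation}\label{eq:bracket}
 X\wedge[Y,X]=0.
\end{equation}
This is in fact weaker than \eqref{eq:track}: it holds for
$X=(x^2+y^2)\,\p/\p x$ and $Y=\p/\p x$, although the flow of $Y$ moves
the zero of $X$. The main theorem is true under this reading as well.

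\begin{theorem}\label{th:bracket}
Under the hypotheses of Theorem \ref{th:main} there is a point $p\in K$
such that every $C^k$ vector field $Y$ defined near $p$ and satisfying
\eqref{eq:bracket} vanishes at $p$.
\end{theorem}

\subsection{An application}\label{sec:app}

\begin{corollary}
Let $X$ and $K$ be as in Theorem \ref{th:main}. If a connected Lie
group $G$ acts smoothly on $M$ and permutes the orbits of $X$, it has a
fixed point in $K$.
\end{corollary}

\begin{proof}
The infinitesimal generators of the action track $X$, so they share a
zero $p\in K$. The one-parameter subgroups fix $p$, and they generate
$G$.
\end{proof}

\section{An index calculation}\label{sec:index}

The following is essentially \cite[Proposition 2.4]{H}, with a
different proof.

\begin{proposition}[{\sc Reflection}]\label{th:reflect}
Let $U$ be isolating for $(X,K)$. If a line field $\Lambda$ on $\ov U$
controls $X$, then $\ind_K(X)=0$.
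\end{proposition}

\begin{proof}
Let $R_q$ be the orthogonal reflection of $T_qM$ in the line
$\Lambda_q$. It is continuous in $q$, and $RX=X$. Take an approximation
$X'$ as in the definition of the index. Its mirror image $RX'$ has the
same zeroes, and
\[
 \|RX'-X\|=\|R(X'-X)\|=\|X'-X\|.
\]
So $\ind_K(X)$ can be computed from either $X'$ or $RX'$.

In a chart centered at one of the zeroes, the fields
$q\mapsto R_{\tau q}X'_q$, $0\le\tau\le1$, have no zero on a small
circle about the origin. Thus $RX'$ has the same winding number there
as $R_0X'$. This is minus the winding number of $X'$, because
$\det R_0=-1$. Summing over the zeroes gives $\ind_K(X)=-\ind_K(X)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{lemma}\label{th:local}
Let $p$ be a zero at which $X$ is not $k$-flat. Suppose a $C^1$ vector
field $Y$, defined near $p$, tracks $X$ and has $Y_p\ne0$. Then $p$ has
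an open neighborhood in which $\Z X$ is nowhere dense and $X$ is
controlled by a line field.
\end{lemma}

\begin{proof}
Work in a chart with $p=0$. By Taylor's formula
$X_z=P(z)+o(|z|^j)$, where $P$ is a nonzero homogeneous polynomial map
of some degree $j\in\{1,\dots,k\}$. Pick a vector $v$, not parallel to
$Y_p$, with $P(v)\ne0$. For small $|s|$ we then have
\[
 X_{sv}=s^j\,w(s),\qquad w(0)=P(v),
\]
with $w$ continuous and nowhere zero.

The $C^1$ map $h(t,s):=\Phi_t(sv)$ has independent partial derivatives
$Y_p$ and $v$ at the origin, so it maps a small open square about the
origin diffeomorphically onto a neighborhood of $p$. On this
neighborhood
\[
 V_{h(t,s)}:=D\Phi_t(sv)\,w(s)
\]
defines a continuous vector field without zeroes. Equation
\eqref{eq:track} with $q=sv$ reads
\begin{equation}\label{eq:lines}
 \RR X_{h(t,s)}=\RR\, s^j\,V_{h(t,s)}.
\end{equation}
Hence the line field $\RR V$ controls $X$, and $X$ vanishes exactly on
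the arc $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose no point of $K$ has the stated property. Then Lemma
\ref{th:local} gives a line field controlling $X$ near each point of
$K$. On $M\setminus\Z X$ we have the line field $\RR X$. Any two of
these line fields agree wherever both are defined and $X\ne0$. Such
points are dense in their common domain, so the two agree throughout
it. Together they form a line field controlling $X$ on the closure of
any isolating neighborhood of $K$. Proposition \ref{th:reflect} gives
$\ind_K(X)=0$, contrary to (a).
\end{proof}

\section{Proofs of Theorems \ref{th:structure} and
\ref{th:bracket}}\label{sec:more}

We keep the notation $v,w,h,V$ from the proof of Lemma \ref{th:local}.

\begin{proof}[Proof of Theorem \ref{th:structure}]
The gluing argument just given proves (i). By \eqref{eq:lines}, near
each of its points $K$ is an embedded arc of a $Y$-orbit. So $K$ is a
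compact one-dimensional $C^k$ submanifold, which is (ii). Each
component of $K$ is therefore a block, and Proposition
\ref{th:reflect} gives (iii).

For (iv) we first construct a unit vector field $E$ near $K$ with
$\langle X,E\rangle\ge0$. Let $C$ be a component of $K$. In the
coordinates $(t,s)$ we have $X/\|X\|=\pm V/\|V\|$, with constant sign
on each side of $s=0$. Thus $X/\|X\|$ either extends continuously
across $C$ or reverses sign across it. Each alternative is open along
$C$, so one of them holds on all of $C$.

In the first case let $E$ be the extension. In the second, orient $C$
and take a tubular neighborhood $T$ of it. Orient $T\setminus C$ by the
direction of $C$ followed by the fibre direction pointing away from
$C$, and let $J$ be the positive quarter turn for this orientation.
Both $J$ and $X/\|X\|$ reverse sign across $C$, so $JX/\|X\|$ extends
continuously. Let $E$ be this extension.

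Choose an open neighborhood $N\subset U$ of $K$ on which $E$ is
defined, a smooth field $E'$ on $N$ with $\langle E',E\rangle>0$, and a
smooth function $\varphi\ge0$ that has compact support in $N$ and is
positive on $K$. For $\eps>0$ the field $X+\eps\varphi E'$ has positive
inner product with $E$ where $\varphi>0$, and equals $X$ elsewhere. It
therefore has no zero in $U$. Letting $\eps\to0$ proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bracket}]
It is enough to prove Lemma \ref{th:local} for a $C^k$ field $Y$
satisfying \eqref{eq:bracket} in place of \eqref{eq:track}. The
construction of $h$ and $V$ did not use tracking. Now $h$ is a $C^k$
diffeomorphism, so after shrinking the square, the $\RR^2$-valued map
$F(t,s):=X_{h(t,s)}$ is $C^k$ and nowhere $k$-flat. In particular its
zero set is nowhere dense. It remains to show that $X\wedge V=0$.

We claim that for almost every $s$ the map $t\mapsto F(t,s)$ is nowhere
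$k$-flat. Let $u$ range over the partial derivatives of orders
$0,\dots,k-1$ of the components of $F$. Each set $\{u=0,\ du\ne0\}$ is
a one-dimensional $C^1$ manifold. The critical values of a real $C^1$
function on such a manifold have measure zero ({\sc A. Sard}
\cite{S}). Hence almost every line $s=\text{const}$ is transverse to
all these manifolds, and on such a line
\[
 u=\p_tu=0\implies\p_su=0 .
\]
At a zero of $F$ on this line, let $m\le k$ be the lowest order of a
nonzero derivative of $F$. Apply the implication in turn to the
components of
$\p_t^{m-1}F,\ \p_t^{m-2}\p_sF,\ \dots,\ \p_s^{m-1}F$. It shows that if
$\p_t^mF$ vanished at this point, so would every derivative of order
$m$. Thus $\p_t^mF\ne0$ there, proving the claim.

Fix such a value $s\ne0$ and put $G(t):=D\Phi_t(sv)^{-1}F(t,s)$. The
variational equation of the flow gives
\[
 G'(t)=D\Phi_t(sv)^{-1}\,[Y,X]_{h(t,s)},
\]
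so $G\wedge G'=0$ by \eqref{eq:bracket}. The line $\RR G(t)$ is
therefore locally constant where $G\neq0$. By the claim, near a zero
$t_0$ we can write $G(t)=(t-t_0)^mg(t)$ with $g$ continuous and
$g(t_0)\ne0$. So the zeroes of $G$ are isolated, and the line is the
same on both sides of each. It follows that
$G(t)\in\RR G(0)=\RR w(s)$ for all $t$, which says that $X\wedge V=0$
at $h(t,s)$. By continuity this holds for every $s$.
\end{proof}

\end{document}
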